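\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[The \'etale homotopy type of rings of $S$-integers]
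{On the \'etale homotopy type of rings of $S$-integers for sets of density zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a set of primes of a number field $K$. We prove that $\Spec\cO_{K,S}$ is an \'etale $K(\pi,1)$, for all finite coefficients at once, as soon as $\sum_{v\in S}1/\Nm v$ diverges, or $S$ has at least $x^{1-o(1)}$ elements of norm at most $x$. The hypotheses involve only the size of $S$. In particular $S$ may have density zero, and need not contain any prime dividing the order of the coefficients. We also show that the absolute Galois group of every completion at $S$ embeds in the fundamental group, and that the latter has cohomological dimension two at every odd prime. The proof builds solvable covers of bounded degree out of primes of $S$ of rapidly increasing size, and uses a sieve to pass from each size to the next.
\end{abstract}

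\maketitle

\section{Introduction}

Let $K$ be a number field and $S$ a set of finite primes of $K$. The fundamental group of $X=\Spec\cO_{K,S}$ is the Galois group $G_S$ of the largest extension $K_S$ of $K$ unramified at the finite primes outside $S$. The \'etale cohomology of $X$ can be computed by class field theory, whereas the cohomology of $G_S$, which governs its relations and its embedding problems, is in general unknown. The two agree exactly when the profinite \'etale homotopy type of $X$ has no higher homotopy groups. One then calls $X$ a $K(\pi,1)$. It is a basic problem of the theory of restricted ramification to decide for which $S$ this happens. The classical result treats one prime $\ell$ at a time.

\begin{theorem}[{\cite[II, Proposition 2.9]{Milne}}]
If $S$ contains all primes above $\ell$, then $H^i(G_S,\Lambda)\to H^i(X,\Lambda)$ is an isomorphism for every $i$ and every finite $G_S$-module $\Lambda$ of $\ell$-power order.
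\end{theorem}

The problem is much harder when $\ell$ is not invertible on $X$, since the roots of unity and the roots of units used in the classical proof no longer lie in $K_S$. This case was taken up by Schmidt \cite{Schmidt1,Schmidt2} and Wingberg \cite{Wingberg}. Schmidt proved, for odd $\ell$, that the pro-$\ell$ form of the property can be achieved by inverting finitely many primes chosen from any set of density one. Related results, again obtained by adding well-chosen primes, are in \cite{HMR,Luo}. For a set $S$ given in advance, the strongest published results known to us are those of Ivanov \cite{Ivanov}. He treats \emph{stable} sets, whose density stays under control in the subextensions of $K_S$, and obtains sets of arbitrarily small positive density for which $X$ is a $K(\pi,1)$ at every $\ell$.

These arguments use Chebotarev's theorem to find primes of $S$ with a suitable Frobenius element in a fixed auxiliary field. For a set of density zero there need not be any. Indeed, such a set can be quite large and yet have all but finitely many of its members split completely in each finite extension of $K$ (Example \ref{ex:invisible}). In this paper we show that neither stability nor positive density is needed. A lower bound on the size of $S$ is enough.

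\subsection{The asphericity theorem}
Write $S(x)$ for the number of $v\in S$ with $\Nm v\le x$. We consider two conditions, neither of which implies the other:
\begin{itemize}
\item[(A)] $\displaystyle\sum_{v\in S}\frac1{\Nm v}=\infty$;
\item[(B)] for every $\varepsilon>0$, one has $S(x)\ge x^{1-\varepsilon}$ for all large $x$.
\end{itemize}

\begin{theorem}\label{thm:intro}
Suppose that $S$ satisfies \textup{(A)} or \textup{(B)}. Then the canonical map
$$\widehat\Pi^{\text{\'et}}_\infty(\Spec\cO_{K,S})\longrightarrow BG_S$$
is an equivalence of profinite spaces, and
$$H^i(G_S,\Lambda)\cong H^i(\Spec\cO_{K,S},\Lambda)$$
for all $i$ and all finite $G_S$-modules $\Lambda$. Moreover, $\Gal(\overline{K}_v/K_v)\to G_S$ is injective for every $v\in S$ and every archimedean $v$.
\end{theorem}

We prove a stronger statement, Theorem \ref{thm:main}, which shows that solvable covers already kill all cohomology.

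Our method does not reach finite sets $S$. For $K=\Q$ and $S$ containing two primes, the injectivity of the local groups is a theorem of Chenevier and Clozel \cite{CC}, but whether $\Spec\Z[1/N]$ is a $K(\pi,1)$ at the primes not dividing $N$ remains open. We also do not claim that (A) and (B) are optimal.

\subsection{Overview of the proof}
The argument has four steps.
\begin{itemize}
\item[1)] Class field theory reduces the theorem to showing that certain Kummer groups, consisting of elements that are local $\ell$-th powers at $S$, contain no nontrivial norm-compatible family $(b_L)_L$. These groups play the same role in \cite{Schmidt1,Ivanov}.
\item[2)] Given a nontrivial family, we construct a Galois extension of $K$ of bounded degree in which certain Frobenius elements are forbidden to the primes of $S$. The construction is a relative of the one behind R\'edei symbols.
\item[3)] A single such extension gives no contradiction. Many independent ones do, since a sieve shows that few primes avoid all of the forbidden classes.
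\item[4)] The construction in 2) needs primes of $S$ whose residue fields, in a cover of $X$, contain the $\ell$-th roots of unity. We produce the covers by induction along the sequence $m,\varphi(m),\varphi(\varphi(m)),\dots,1$, applying the same sieve at each step.
\end{itemize}
Step 1) occupies Section \ref{sec:homotopy}, the sieve occupies Section \ref{sec:sieve}, and the constructions are in Section \ref{sec:main}.

\subsection{Conventions and notation}
A \emph{prime} of a number field is a finite place. Statements that an extension is unramified refer only to primes, so real places may always become complex. The set of archimedean places of $K$ is $S_\infty$. For a number field $L$ we write $d_L$ for the absolute value of the discriminant and $I_L$ for the id\`ele group. For $K\subseteq L\subseteq K_S$ we write $X_L$ for the normalization of $X$ in $L$. Cohomology of schemes is \'etale cohomology. Characters are continuous, and we identify id\`ele class characters of finite order with Galois characters. For the standard theorems of class field theory and Galois cohomology we refer to \cite{NSW}.

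\section{\'Etale homotopy types of number rings}\label{sec:homotopy}

In this section $S$ is any nonempty set of primes of $K$. We reduce the $K(\pi,1)$ property to a statement about norms.

\subsection{Aspherical schemes}
Recall that a space is \emph{$\pi$-finite} if it has finitely many components, each with finitely many nonzero homotopy groups, all finite. The profinite \'etale homotopy type $\widehat\Pi^{\text{\'et}}_\infty(X)$ is the profinite space whose space of maps to a $\pi$-finite space $V$ is the space of global sections of the constant \'etale sheaf with value $V$; see \cite[Section 2]{Carchedi}.

\begin{proposition}\label{prop:postnikov}
Suppose that $H^i(X_{K_S},\Z/\ell)=0$ for all $i>0$ and all prime numbers $\ell$. Then $H^i(G_S,\Lambda)\cong H^i(X,\Lambda)$ for every finite $G_S$-module $\Lambda$, and $\widehat\Pi^{\text{\'et}}_\infty(X)\to BG_S$ is an equivalence.
\end{proposition}

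\begin{proof}
The first assertion follows from the Hochschild--Serre spectral sequence. The second follows from the first by Postnikov induction, as in \cite[Theorem 4.3]{AM} and, in the form needed here, \cite[Section 4]{Carchedi}. We recall the argument.

Consider the $\pi$-finite spaces $V$ for which the map induces an equivalence on spaces of maps into $V$. This class is closed under finite limits and, since $X$ is connected, under finite coproducts. It contains $BG$ for every finite group $G$, by the definition of $G_S$. For $\Lambda$ finite abelian and $n\ge2$, the fibration $B\Aut(K(\Lambda,n))\to B\Aut(\Lambda)$ has a section and has fibre $K(\Lambda,n+1)$. The spaces of lifts along it have twisted cohomology groups as their homotopy groups, so the class contains $B\Aut(K(\Lambda,n))$. Each further stage of the Postnikov tower of a connected $\pi$-finite space is a pullback of $B\Aut(\Lambda)\to B\Aut(K(\Lambda,n))$. Hence the class contains all $\pi$-finite spaces.
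\end{proof}

\subsection{Characters with prescribed local behaviour}

\begin{lemma}\label{lem:extend}
Let $L$ be a number field and $n\ge1$. Let $U=\prod_wU_w\subseteq I_L$, where each $U_w$ is $1$, $\cO_w^\times$ or $L_w^\times$, and the last case occurs for finitely many places. A character $\theta:U\to\Z/n$ extends to a character $I_L/L^\times\to\Z/n$ if and only if it vanishes on $U\cap L^\times I_L^n$.
\end{lemma}

\begin{proof}
The id\`ele class group is the product of $\mathbb R$ and a compact group, so $I_L/L^\times I_L^n$ is a compact Hausdorff group killed by $n$. The group $U/U^n$ is compact too. Thus a character satisfying the condition defines a continuous character of a closed subgroup of $I_L/L^\times I_L^n$, and it extends by Pontryagin duality. The converse is clear.
\end{proof}

Note that $U\cap I_L^n=U^n$ for every group $U$ of this form.

\subsection{A criterion in terms of norms}

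\begin{definition}
A Galois subextension $\cK/K$ of $K_S/K$ is \textbf{closed} if it has no nontrivial abelian extension inside $K_S$.
\end{definition}

Examples are $K_S$ itself and the maximal prosolvable extension of $K$ in $K_S$. Fix a closed field $\cK$. The letters $L,L',L''$ will denote finite subextensions of $\cK/K$.

\begin{definition}
Let $\ell$ be a prime number, and let $T$ be a finite set with $S_\infty\subseteq T\subseteq S\cup S_\infty$. The \textbf{Kummer group} $V_T(L)\subseteq L^\times/L^{\times\ell}$ consists of the classes of those $b$ such that
\begin{itemize}
\item $b\in L_w^{\times\ell}$ for every prime $w$ above $S\setminus T$, and
\item $w(b)\equiv0\pmod\ell$ for every prime $w$ not above $S$.
\end{itemize}
\end{definition}

Such an element has valuation divisible by $\ell$ at every prime not above $T$. Hence $V_T(L)$ is finite, and $L(\sqrt[\ell]{b})/L$ is unramified away from $T$ and $\ell$. The norm maps $V_T(L')$ into $V_T(L)$.

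\begin{proposition}\label{prop:criterion}
Suppose that $\varprojlim_LV_T(L)=0$ for all $\ell$ and $T$. Then:
\begin{itemize}
\item[1)] $\Gal(\overline K_v/K_v)\to\Gal(\cK/K)$ is injective for all $v\in S\cup S_\infty$;
\item[2)] $H^i(X_\cK,\Z/\ell)=0$ for all $i>0$ and all $\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $U_T(L)\subseteq I_L$ have components $L_w^\times$ above $T$, $1$ above $S\setminus T$, and $\cO_w^\times$ elsewhere. We first show:
\begin{itemize}
\item[$(*)$] For every character $\theta:U_T(L)\to\Z/\ell$ there is $L'\supseteq L$ such that the character $\theta\circ\Nm_{L'/L}$ of $U_T(L')$ extends to a character $I_{L'}/L'^\times\to\Z/\ell$.
\end{itemize}
Since the Kummer groups are finite, the hypothesis gives $L'$ such that $V_T(L')\to V_T(L)$ is zero. Let $u\in U_T(L')$ be of the form $bz^\ell$, with $b\in L'^\times$ and $z\in I_{L'}$. Then $b$ defines an element of $V_T(L')$. Therefore $\Nm_{L'/L}u$ lies in $U_T(L)\cap I_L^\ell=U_T(L)^\ell$, and $(*)$ follows from Lemma \ref{lem:extend}.

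For 1), fix a place of $\overline K$ above $v$ and suppose the kernel is nontrivial. It is prosolvable, so it has a character of some prime order $\ell$. This is the restriction of a character $\psi:\Gal(\overline K_v/L_w)\to\Z/\ell$ for some $L$, where $w$ is the induced place of $L$. Put $T=S_\infty\cup\{v\}$. Let $\theta$ correspond to $\psi$ at $w$ and be trivial at the other places. The global character given by $(*)$ is unramified outside $S$, so it cuts out a subfield of $\cK$. At the chosen place of $L'$ it is the restriction of $\psi$. Hence $\psi$ vanishes on the kernel, which is a contradiction.

For 2), the case $i=1$ holds because $\cK$ is closed. In general, $H^i(X_\cK,\Z/\ell)$ is the direct limit of the groups $H^i(X_L,\Z/\ell)$. We use the localization sequence, with coefficients $\Z/\ell$ throughout:
\begin{multline*}
H^1(L)\to\bigoplus_{q\in X_L}\Hom(\cO_q^\times,\Z/\ell)\to H^2(X_L)\to H^2(L)\\
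\to\bigoplus_{q\in X_L}H^2(L_q)\to H^3(X_L)\to H^3(L)\to\cdots.
\end{multline*}
Here $q$ runs over the closed points. Passing to $L'$ acts on the second term by composition with the norm.

Let $\alpha\in H^2(X_L)$. Its image in $H^2(L)$ has finitely many nonzero local components, all above $S\cup S_\infty$. By 1), they all die in some finite Galois extension $L'/L$. By the Hasse principle for $H^2(L',\Z/\ell)$, the class $\alpha_{L'}$ then comes from an element $\theta$ of the second term. Regard $\theta$ as a character of $U_{S_\infty}(L')$ that is trivial at infinity. By $(*)$, over some $L''$ it comes from $H^1(L'')$. Thus $\alpha_{L''}=0$.

Finally, 1) implies that all sufficiently large $L$ are totally imaginary. We claim that
\begin{equation}\label{eq:H3}
H^i(X_L)=0\quad\text{for } i\ge3,\text{ if $\ell$ is odd or $L$ is totally imaginary.}
\end{equation}
In these cases $L$ and the fields $L_q$ have $\ell$-cohomological dimension at most two. So it suffices to see that $H^2(L)\to\bigoplus_{q\in X_L}H^2(L_q)$ is onto. By the Poitou--Tate sequence, the cokernel of the map to the sum over all places is dual to $\mu_\ell(L)$, and $H^2(L_w)$ surjects onto it for every prime $w$. As $X_L$ omits a prime, the claim follows.
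\end{proof}

\section{Sieving for Frobenius elements}\label{sec:sieve}

In this section we show that a set satisfying (A) or (B) cannot avoid prescribed Frobenius classes in many independent fields. Fix a finite set $R$ of primes of $K$ and an integer $D\ge2$. All constants may depend on $K$, $R$ and $D$.

\subsection{Targets}

\begin{definition}\label{dfn:target}
Let $y\ge2$. A \textbf{target of height $y$} is a triple $(\Omega,P,\Sigma)$ such that:
\begin{itemize}
\item[1)] $P$ is a set of at most $D$ primes of $K$, of norm at most $y$ and not in $R$;
\item[2)] $\Omega/K$ is Galois of degree at most $D$, and is unramified outside $R\cup P$;
\item[3)] the normal subgroup $N$ of $G=\Gal(\Omega/K)$ generated by the inertia groups above $P$ is solvable;
\item[4)] $\Sigma\subseteq G$ is stable under conjugation and meets every coset of $N$.
\end{itemize}
We call $P$ the \textbf{support}. Targets are \textbf{disjoint} if their supports are pairwise disjoint. A prime $v\notin R\cup P$ \textbf{hits} the target if its Frobenius class lies in $\Sigma$.
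\end{definition}

We shall use two observations. First, the usual bound for the different \cite[\S1]{Serre} gives a constant $c_0$ such that every field as in 1) and 2) satisfies
\begin{equation}\label{eq:disc}
d_\Omega\le y^{c_0}.
\end{equation}
Second, let $(\Omega_j,P_j,\Sigma_j)$, $1\le j\le J$, be disjoint targets, with groups $N_j\subseteq G_j$. The inertia groups above $P_j$ act trivially on $\Omega_i$ for $i\ne j$. Hence
\begin{equation}\label{eq:product}
N_1\times\dots\times N_J\ \subseteq\ \Gal(\Omega_1\cdots\Omega_J/K)\ \subseteq\ G_1\times\dots\times G_J.
\end{equation}

\subsection{Two upper bounds}
We need the following Brun--Titchmarsh inequality, which is contained in a theorem of Thorner and Zaman.

\begin{theorem}[{\cite[Theorem 1.1]{TZ}}]\label{thm:TZ}
There is an absolute constant $c_1$ with the following property. Let $\Omega/K$ be a Galois extension of number fields with group $G$, let $n=[\Omega:\Q]$, and let $C\subseteq G$ be a conjugacy class. If $x\ge(2d_\Omega n^n)^{c_1}$, then the number of unramified primes of $K$ of norm at most $x$ with Frobenius class $C$ is at most
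$$c_1\frac{|C|}{|G|}\frac{x}{\log x}.$$
\end{theorem}

We also need an elementary solvable form of the faithful Artin induction studied by Lemke Oliver and Smith \cite{LS}. A complex representation is \emph{monomial} if it is induced from a one-dimensional representation of a subgroup.

\begin{lemma}\label{lem:monomial}
Let $N$ be a solvable normal subgroup of a finite group $G$. Every irreducible character $\chi$ of $G$ that is nontrivial on $N$ is a linear combination of characters of monomial representations with no nonzero $N$-fixed vector.
\end{lemma}

\begin{proof}
Dividing by the kernel, we may assume that $\chi$ is faithful. Let $A$ be the last nontrivial term of the derived series of $N$. It is abelian and normal in $G$, and $\chi|_A$ has no trivial constituent.

By Artin's induction theorem for $G/A$, we can write $1=\sum_Ha_H\Ind_H^G1$, where each $H$ contains $A$ and $H/A$ is cyclic. Then $\chi=\sum_Ha_H\Ind_H^G(\chi|_H)$. Since $H/A$ is cyclic, each linear character of $A$ extends to its stabilizer in $H$. By Clifford theory, each irreducible constituent of $\chi|_H$ is therefore induced from a linear character $\psi$ of a subgroup containing $A$, and $\psi|_A\ne1$. The representation of $G$ induced from $\psi$ restricts on $A$ to a sum of conjugates of $\psi|_A$, so it has no nonzero $A$-fixed vector.
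\end{proof}

The second bound below is a large sieve inequality, proved by the usual duality and Rankin--Selberg argument; compare \cite{DK}.

\begin{proposition}\label{prop:sieve}
There is a constant $c\ge2$ with the following property. Given $J\ge1$ disjoint targets of height $y$, let $Z(x)$ be the number of primes of norm at most $x$ that lie outside $R$ and the supports, and hit none of the targets. Then
\begin{equation}\label{eq:sieve1}
Z(x)\le c\Big(1-\frac1D\Big)^J\frac{x}{\log x}\qquad\text{if }\ \log x\ge c^J\log y,
\end{equation}
and, for every $\varepsilon>0$ and $x\ge2$,
\begin{equation}\label{eq:sieve2}
Z(x)\ll_\varepsilon\frac{x^{1+\varepsilon}}{J}+y^{c}x^{3/4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega=\Omega_1\cdots\Omega_J$. Consider a coset of $N_1\times\dots\times N_J$ in $\Gal(\Omega/K)$, using \eqref{eq:product}. The proportion of its elements whose $j$-th coordinate avoids $\Sigma_j$ for all $j$ is at most $(1-1/D)^J$. The degree $n=[\Omega:\Q]$ is at most $D^J[K:\Q]$. The root discriminant of a compositum is at most the product of the root discriminants, so $d_\Omega\le y^{c_0Jn}$ by \eqref{eq:disc}. Theorem \ref{thm:TZ} now gives \eqref{eq:sieve1} for a suitable $c$.

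For \eqref{eq:sieve2}, let $\mathcal Z$ be the set counted by $Z(x)$, which we may assume nonempty. Define a class function on $G_j$ by
$$f_j(g)=\mathbf 1_{\Sigma_j}(g)-\frac{|\Sigma_j\cap gN_j|}{|N_j|}.$$
Its sum over each coset of $N_j$ is zero, so it is a combination of irreducible characters nontrivial on $N_j$. By Lemma \ref{lem:monomial}, it is a combination of characters of monomial representations without $N_j$-fixed vectors. There are finitely many possibilities for $(G_j,N_j,\Sigma_j)$ up to isomorphism, so the sum of the absolute values of the coefficients can be taken to be $O(1)$.

We have $f_j(\Frob_v)\le-1/D$ for all $v\in\mathcal Z$. Hence one of these representations, say $\rho_j$, satisfies
\begin{equation}\label{eq:bias}
\Big|\sum_{v\in\mathcal Z}\tr\rho_j(\Frob_v)\Big|\gg Z(x).
\end{equation}
Let $a_j$ be the multiplicative function on integral ideals of $K$, supported on squarefree ideals, with $a_j(v)=\tr\rho_j(\Frob_v)$ for $v\notin R\cup P_j$ and $a_j(v)=0$ for $v\in R\cup P_j$. Put
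$$B_{ij}=\sum_{\mathfrak n}a_i(\mathfrak n)\overline{a_j(\mathfrak n)}\,e^{-\Nm\mathfrak n/x}.$$
Since $|a_j(v)|\le D$, the divisor bound gives $B_{jj}\ll_\varepsilon x^{1+\varepsilon}$.

Now let $i\ne j$. By \eqref{eq:product}, the representation $\rho=\rho_i\otimes\overline\rho_j$ of $\Gal(\Omega_i\Omega_j/K)$ has no nonzero fixed vector. By Mackey's formula it is a sum of monomial representations, and these must be induced from nontrivial characters. So $L(s,\rho)$ is a product of at most $D^2$ entire Hecke $L$-functions. Their base fields have bounded degree, and their discriminants and conductors are $y^{O(1)}$. The convexity bound \cite[Chapter 5]{IK} gives
$$L(s,\rho)\ll\big(y(2+|\operatorname{Im}s|)\big)^{O(1)}\qquad(3/4\le\operatorname{Re}s\le2).$$

The series $\sum a_i(\mathfrak n)\overline{a_j(\mathfrak n)}\,\Nm\mathfrak n^{-s}$ equals $L(s,\rho)$ times an Euler product that is holomorphic and $O(1)$ for $\operatorname{Re}s\ge3/4$. Indeed, the factors of this product are $1+O(\Nm v^{-3/2})$, apart from at most $|R|+2D$ bounded factors. We express $B_{ij}$ by Mellin inversion, with kernel $\Gamma(s)x^s$, and move the contour to $\operatorname{Re}s=3/4$. After enlarging $c$, this gives $B_{ij}\ll y^cx^{3/4}$.

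Choose complex numbers $\eta_j$ of absolute value one such that $\eta_j\sum_{v\in\mathcal Z}a_j(v)\ge0$. By \eqref{eq:bias} and the Cauchy--Schwarz inequality,
$$J^2Z(x)^2\ll Z(x)\sum_{\mathfrak n}\Big|\sum_j\eta_ja_j(\mathfrak n)\Big|^2e^{-\Nm\mathfrak n/x}
\ll_\varepsilon Z(x)\big(Jx^{1+\varepsilon}+J^2y^cx^{3/4}\big).$$
This is \eqref{eq:sieve2}.
\end{proof}

\subsection{The choice of scales}
The next proposition is the only place where (A) and (B) are used.

\begin{proposition}\label{prop:scales}
Suppose that $S$ satisfies \textup{(A)} or \textup{(B)}, and let $s,\kappa\ge2$ be integers. There are an integer $J\ge1$ and real numbers $x_0,\dots,x_s$ with
$$x_0\ge\max(J,\kappa),\qquad x_i\ge x_{i-1}^\kappa\quad(1\le i\le s),$$
such that the following holds. For $1\le i\le s$ and any $J$ disjoint targets of height $x_{i-1}$, at least $x_i^{1/2}$ primes of $S$ with norm in $(x_{i-1},x_i]$ hit one of the targets.
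\end{proposition}

\begin{proof}
Enlarging $\kappa$, we may assume that $\kappa\ge8c$ and that $\kappa$ exceeds the norms of the primes in $R$. Once the displayed inequalities hold, the number of primes in question is at least
\begin{equation}\label{eq:count}
S(x_i)-Z(x_i)-[K:\Q]\,x_i^{1/\kappa}.
\end{equation}

Assume (A). The function $\delta(x)=S(x)(\log x)/x$ is bounded. Partial summation gives
$$\sum_{v\in S}\frac1{\Nm v}=\int_1^\infty\frac{S(x)}{x^2}\,dx,$$
so $\int_1^\infty\delta(\exp\exp t)\,dt=\infty$. For $n\ge1$ let $\delta_n$ be the supremum of $\delta(\exp\exp t)$ over $n\le t\le n+1$. Then $\sum\delta_n=\infty$.

It follows that there are arbitrarily large $k$ such that $\delta_n>k^{-2}$ for at least $k$ indices $n$. Otherwise the $k$-th largest term would be at most $k^{-2}$ for all large $k$, and the series would converge. Take such a $k$, and such indices $n_1<\dots<n_k$. Put
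$$h=\lfloor k/(s+1)\rfloor,\qquad J=\lceil4D\log k\rceil.$$
For $0\le i\le s$ choose $x_i$ with
$$n_{(i+1)h}\le\log\log x_i\le n_{(i+1)h}+1,\qquad\delta(x_i)>k^{-2}.$$
Then $x_0\ge\exp\exp h$ and $\log x_i\ge e^{h-1}\log x_{i-1}$. For large $k$ we have $e^{h-1}\ge\max(\kappa,c^J)$ and $x_0\ge\max(J,\kappa)$. So the required inequalities hold, and \eqref{eq:sieve1} gives $Z(x_i)\le ck^{-4}x_i/\log x_i$. On the other hand, $S(x_i)>k^{-2}x_i/\log x_i$ and $k\le\log x_i$. Hence \eqref{eq:count} exceeds $x_i^{1/2}$ when $k$ is large.

Assume (B). Let $J$ be a large integer, and put $x_i=J^{\kappa^i}$ and $\varepsilon=\kappa^{-s}/2$. Then $J\ge x_i^{2\varepsilon}$ and $x_{i-1}^c\le x_i^{1/8}$, so \eqref{eq:sieve2} gives $Z(x_i)\ll_\varepsilon x_i^{1-\varepsilon}$. For large $J$ we have $S(x_i)\ge x_i^{1-\varepsilon/2}$, and again \eqref{eq:count} exceeds $x_i^{1/2}$.
\end{proof}

\section{The asphericity theorem}\label{sec:main}

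We now verify the criterion of Proposition \ref{prop:criterion}. We need two constructions. The first turns a large supply of primes into a cyclic extension. The second turns a norm-compatible family into a target that the primes of $S$ cannot hit.

\subsection{Cyclic extensions ramified at four primes}
Cancelling the obstruction to a cyclic extension between two primes is a familiar device; compare the criterion of Gras and Munnier \cite{GM}. We use it twice, in order to control the Galois closure as well.

\begin{lemma}\label{lem:four}
Let $E/K$ be a finite Galois extension, let $\tau\in\Gal(E/K)$ have order $f$, and let $n\ge2$. Let $W$ be a set of primes $w$ of $K$, unramified in $E$, with $(\Nm w)^f\equiv1\pmod n$. Suppose that above each $w\in W$ we are given a prime $\tilde w$ of $E$ with Frobenius element $\tau$.

There is a constant $c_2$, depending only on $n$ and $[E:\Q]$, with the following property. If $|W|\ge c_2d_E$, then there are distinct $w_1,\dots,w_4\in W$ and a cyclic extension $M/E$ of degree $n$ such that:
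\begin{itemize}
\item[1)] $M/E$ is totally ramified at $\tilde w_1,\dots,\tilde w_4$ and unramified at all other primes;
\item[2)] if $E'$ is the Galois closure of $M/K$, then $\Gal(E'/E)$ is abelian of exponent $n$ and order at most $n^{[E:K]}$, and is generated by the inertia groups above $w_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e=[E:\Q]$, let $h$ be the class number of $E$, and let $U=\prod_q\cO_q^\times$, the product being over all primes of $E$. Let $Q$ be the kernel of $U/U^n\to I_E/E^\times I_E^n$. An element of $Q$ is represented by $bz^n$, with $z\in I_E$ and with $b\in E^\times$ having all valuations divisible by $n$. It is determined by the class of $b$ modulo $n$-th powers. Hence
$$|Q|\le|\cO_E^\times/\cO_E^{\times n}|\cdot h\le n^eh.$$

For each $w\in W$ choose a surjection $\theta_w:\cO_{\tilde w}^\times\to\Z/n$ factoring through the residue field, and regard it as a character of $U$. Since $\tau$ is the Frobenius element at $\tilde w$, we have $\theta_w\circ\tau=(\Nm w)\theta_w$.

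At least $|W|/n$ of the primes have the same norm $a$ modulo $n$. Among them we can find at least $(|W|/n-|Q|)/2$ disjoint pairs $(w,w')$ with $\theta_w|_Q=\theta_{w'}|_Q$. By Lemma \ref{lem:extend}, each pair gives an id\`ele class character $\chi$ with values in $\Z/n$ and $\chi|_U=\theta_w-\theta_{w'}$. The character $\chi\circ\tau-a\chi$ is unramified at all primes, and there are at most $2^eh$ such characters.

Minkowski's bound gives $h\ll_ed_E$. So, if $c_2$ is large enough, two of the pairs give the same unramified character. The difference $\psi$ of their characters satisfies $\psi\circ\tau=a\psi$. The field $M$ cut out by $\psi$ satisfies 1).

The character group of $\Gal(E'/E)$ is generated by the conjugates $g\psi$, and it suffices to let $g$ run over representatives of $\Gal(E/K)/\langle\tau\rangle$. At the prime $g\tilde w_1$, the character $g\psi$ is totally ramified and the other generators are unramified. Hence no nonzero character of $\Gal(E'/E)$ is unramified at all primes above $w_1$. This proves 2).
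\end{proof}

\begin{definition}
Let $P\subseteq S$ be finite. An \textbf{inertial field with support $P$} is a finite Galois extension $E/K$, unramified outside $P$, whose group is solvable and is generated by the inertia groups above $P$.
\end{definition}

An inertial field lies in every closed field. If $E_1$ and $E_2$ are inertial fields with disjoint supports, and $F/K$ is Galois and unramified at both supports, then as in \eqref{eq:product} we have
\begin{equation}\label{eq:three}
\Gal(FE_1E_2/K)=\Gal(F/K)\times\Gal(E_1/K)\times\Gal(E_2/K).
\end{equation}

\subsection{Targets attached to a norm-compatible family}\label{sub:family}
Let $\cK$ be a closed field. Suppose that, for some $\ell$ and $T$, we are given a nontrivial element
$$(b_L)_L\in\varprojlim_LV_T(L).$$
Choose a finite Galois subextension $L_0/K$ of $\cK/K$ with $b_{L_0}$ nontrivial. Then $b_L$ is nontrivial for all $L\supseteq L_0$. Put
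$$F=L_0(\mu_\ell),\qquad m=[F:K].$$
Iterating Euler's function gives integers
$$1=m_0<m_1<\dots<m_r=m,\qquad\varphi(m_i)=m_{i-1}.$$
Let $R$ consist of the primes in $T$, the primes ramified in $F$, and the primes dividing $\ell m_1\cdots m_r$. For a prime $w\notin R$, the residue degree of $w$ in $F$ divides $m$, and so
\begin{equation}\label{eq:mu}
(\Nm w)^m\equiv1\pmod\ell.
\end{equation}

\begin{proposition}\label{prop:detect}
Let $E_1,E_2$ be inertial fields with disjoint supports $P_1,P_2\subseteq S\setminus R$, and let $\rho_i\in\Gal(E_i/K)$ have order $m$. Put $L=L_0E_1E_2$.

Let $w_1,\dots,w_4$ be distinct primes in $S\setminus(R\cup P_1\cup P_2)$, and let $\tilde w_i$ be a prime of $L$ above $w_i$. Suppose that the Frobenius element of $\tilde w_1$ has the form $(\tau_0,\rho_1,1)$ with $\tau_0\in\Gal(L_0/K)$. Let $M/L$ be a cyclic extension of degree $\ell$, ramified exactly at $\tilde w_1,\dots,\tilde w_4$. Let $\Omega$ be the Galois closure over $K$ of $M(\mu_\ell,\sqrt[\ell]{b_M})$, and put
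$$P=P_1\cup P_2\cup\{w_1,\dots,w_4\}.$$

Then $\Omega$ is unramified outside $R\cup P$, and the subgroup $N\subseteq\Gal(\Omega/K)$ generated by the inertia groups above $P$ is solvable. Moreover, there is a conjugation-stable set $\Sigma\subseteq\Gal(\Omega/K)$ that meets every coset of $N$ and contains the Frobenius class of no prime in $S\setminus(R\cup P)$.
\end{proposition}

\begin{proof}
The field $M$ lies in $\cK$, so $b_M$ is defined. The statement about ramification is clear. The extension $\Omega/F$ is solvable, and $F$ is unramified at $P$. Hence $N\subseteq\Gal(\Omega/F)$ is solvable.

Let $Y\subseteq\Omega$ be obtained from $M(\mu_\ell)$ by adjoining $\ell$-th roots of all the conjugates of $b_M$ over $L$. It is Galois over $L$. Away from $R$, the extension $Y/L$ ramifies only at $\tilde w_1,\dots,\tilde w_4$. Put
$$H=\Gal(\Omega/L(\mu_\ell)),\qquad\Gamma=\Gal(Y/L(\mu_\ell)),\qquad A=\Gal(Y/M(\mu_\ell)).$$
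We write $g\mapsto\bar g$ for the surjection $H\to\Gamma$. The group $A$ is abelian, and $\Gamma/A\cong\Gal(M/L)$ has order $\ell$.

\emph{Step 1: $\Gamma/A$ acts nontrivially on $A$.}
The element $b_L$ is not an $\ell$-th power in $L$. Nor is it one in $M$, for otherwise $M=L(\sqrt[\ell]{b_L})$ would be unramified at $\tilde w_1$. Since $[M(\mu_\ell):M]$ is prime to $\ell$, it is not an $\ell$-th power in $M(\mu_\ell)$ either.

Let $t$ generate $\Gal(M/L)$. Modulo $\ell$ we have $1+t+\dots+t^{\ell-1}=(t-1)^{\ell-1}$, and this operator sends $b_M$ to $b_L$. So $t$ moves the class of $b_M$ in $M(\mu_\ell)^\times/M(\mu_\ell)^{\times\ell}$. The claim follows by Kummer duality.

\emph{Step 2: a subgroup of $N$.}
Let $N_0$ be the normal closure in $H$ of the inertia group of one prime of $\Omega$ above $\tilde w_1$. Then $N_0\subseteq N$. Its image $\overline N_0$ is normal in $\Gamma$, and surjects onto $\Gamma/A$ because $M/L$ ramifies at $\tilde w_1$. It contains the commutators $[\overline N_0,A]$, so $\overline N_0\cap A\ne1$ by Step 1. Consequently,
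\begin{equation}\label{eq:coset}
\text{every coset of $\overline N_0$ in $\Gamma$ meets $A\setminus\{1\}$.}
\end{equation}

\emph{Step 3: the set $\Sigma$.}
Let $\Sigma$ consist of the conjugates of those $g\in\Gal(\Omega/K)$ such that
\begin{equation}\label{eq:sigma}
g|_L\text{ has order }m,\qquad g^m\in H,\qquad\overline{g^m}\in A\setminus\{1\}.
\end{equation}
We show that it meets every coset of $N$. We have $L(\mu_\ell)=FE_1E_2$, and in \eqref{eq:three} the image of $N$ is the product of the last two factors. So every coset of $N$ contains an element $\sigma$ with image of the form $(\tau_1,1,\rho_2)$. Then $\sigma|_L$ has order $m$, and $\sigma^m\in H$.

The stabilizer of $\tilde w_1$ in $\Gal(L/K)$ is generated by $(\tau_0,\rho_1,1)$, so it acts trivially on $E_2$. For $0<i<m$, the element $\sigma^i$ acts nontrivially on $E_2$. Thus $\sigma^i\tilde w_1$ is a prime above $w_1$ different from $\tilde w_1$, and $Y/L$ is unramified there. The group $\sigma^iN_0\sigma^{-i}$ is generated by inertia groups above this prime, so it has trivial image in $\Gamma$. For $\nu\in N_0$, the identity
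$$(\nu\sigma)^m=\nu\,(\sigma\nu\sigma^{-1})\cdots(\sigma^{m-1}\nu\sigma^{1-m})\,\sigma^m$$
therefore gives $\overline{(\nu\sigma)^m}=\bar\nu\,\overline{\sigma^m}$. By \eqref{eq:coset}, we can choose $\nu$ so that $g=\nu\sigma$ satisfies \eqref{eq:sigma}.

\emph{Step 4: the primes of $S$ avoid $\Sigma$.}
Let $v\notin R\cup P$ have a prime $\mathfrak v$ of $\Omega$ above it whose Frobenius element $g$ satisfies \eqref{eq:sigma}. The decomposition group of $\mathfrak v$ over $L$ is generated by $g^m$. This element fixes $M(\mu_\ell)$, and it moves every $\ell$-th root of some conjugate of $b_M$ over $L$. That conjugate is therefore not an $\ell$-th power in the completion of $M$ at $\mathfrak v$. Hence $b_M$ fails to be a local $\ell$-th power at some prime of $M$ above $v$. Since $b_M\in V_T(M)$ and $v\notin T$, it follows that $v\notin S$.
\end{proof}

\subsection{Proof of the main theorem}

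\begin{theorem}\label{thm:main}
Suppose that $S$ satisfies \textup{(A)} or \textup{(B)}, and let $\cK\subseteq K_S$ be a closed field. Then $H^i(X_\cK,\Z/\ell)=0$ for all $i>0$ and all prime numbers $\ell$, and $\Gal(\overline K_v/K_v)\to\Gal(\cK/K)$ is injective for all $v\in S\cup S_\infty$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:criterion}, it suffices to derive a contradiction from a nontrivial family $(b_L)_L$. We use the notation of \S\ref{sub:family}.

\emph{The constants.}
Put $e_0=1$ and $e_i=e_{i-1}m_i^{e_{i-1}}$ for $1\le i\le r$. Let
$$D=\max\big((me_r^2\ell^3)!,\ 8r+4\big).$$
Targets will be taken with respect to $R$ and this $D$. Let $c_0$ be as in \eqref{eq:disc}. Let $c_2$ be large enough for Lemma \ref{lem:four} whenever $[E:K]\le D$ and $n\in\{\ell,m_1,\dots,m_r\}$. Choose an integer $\kappa\ge2$, larger than the norms of the primes in $R$, such that
\begin{equation}\label{eq:kappa}
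y^{\kappa/2}\ge8y^{r+2}+Dc_2\,y^{c_0+1}\qquad\text{for all }y\ge2.
\end{equation}
Apply Proposition \ref{prop:scales} with $s=r+2$ to obtain $J$ and $x_0,\dots,x_{r+2}$.

\emph{A selection principle.}
Suppose that we are given:
\begin{itemize}
\item $J$ disjoint targets $(\Omega_j,P_j,\Sigma_j)$ of height $x_{i-1}$;
\item Galois extensions $\Omega_j^*\supseteq\Omega_j$ of $K$, of degree at most $D$ and unramified outside $R\cup P_j$;
\item a set of at most $8J^{r+2}$ excluded primes.
\end{itemize}
Then there are an index $j$, an element $\tau\in\Gal(\Omega_j^*/K)$ whose restriction lies in $\Sigma_j$, and a set $W\subseteq S$ with the following properties. The primes of $W$ are not excluded, have norm in $(x_{i-1},x_i]$, and have the class of $\tau$ as Frobenius class; and
$$|W|\ge c_2d_{\Omega_j^*}.$$
Indeed, at least $x_i^{1/2}-8J^{r+2}$ primes of $S$ in this range are not excluded and hit a target, and there are at most $JD$ pairs $(j,\tau)$. Since $J\le x_{i-1}$ and $x_i\ge x_{i-1}^\kappa$, the assertion follows from \eqref{eq:kappa} and \eqref{eq:disc}.

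\emph{Stages $0$ to $r$.}
We claim that for $0\le i\le r$ there is a list of $2J^{r+2-i}$ inertial fields, with pairwise disjoint supports, each of which has
\begin{itemize}
\item degree at most $e_i$ over $K$,
\item an element of order $m_i$ in its Galois group, and
\item a support consisting of at most $4i$ primes of $S\setminus R$ of norm at most $x_i$.
\end{itemize}
For $i=0$ take copies of $K$, with empty support.

Suppose that the list has been constructed for $i-1$. Make each field in it a target of height $x_{i-1}$, by letting $\Sigma$ be the set of elements of order $m_{i-1}$. This is a target because $N$ is the whole Galois group. Divide the list into blocks of $J$, and treat the blocks one at a time.

For each block, apply the selection principle with $\Omega_j^*=\Omega_j$, excluding the primes already chosen at this stage. We obtain a field $E$ of the block, an element $\tau$ of order $m_{i-1}=\varphi(m_i)$, and a set $W$. The primes $w\in W$ do not divide $m_i$, so $(\Nm w)^{m_{i-1}}\equiv1\pmod{m_i}$ by Euler's theorem. Lemma \ref{lem:four}, with $n=m_i$, chooses four primes of $W$ and gives a field $E'$.

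By part 2) of that lemma, $E'$ is an inertial field whose support is that of $E$ together with the four new primes. It has degree at most $e_i$, and its group contains an element of order $m_i$. One such field for each block gives the list for $i$.

\emph{Stage $r+1$.}
We now have $2J^2$ inertial fields, each with an element of order $m$ in its group. Arrange them in $J^2$ pairs $(E_1,E_2)$. Each compositum $E_1E_2$ is an inertial field, and we make it a target of height $x_r$ by taking
$$\Sigma=\{(\rho,1):\rho\in\Gal(E_1/K)\text{ has order }m\}.$$
Divide these targets into $J$ blocks of $J$. Apply the selection principle to each block in turn, taking the fields $L_0E_1E_2$ as the $\Omega_j^*$, and excluding the primes already chosen at this stage.

For each block this gives a field $L=L_0E_1E_2$, an element $\tau=(\tau_0,\rho_1,1)$ with $\rho_1$ of order $m$, and a set $W$. As $[L_0:K]$ divides $m$, the element $\tau$ has order $m$. By \eqref{eq:mu}, Lemma \ref{lem:four} applies with $n=\ell$ and gives a cyclic extension $M/L$.

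Proposition \ref{prop:detect} then gives a triple $(\Omega,P,\Sigma)$. We have $|P|\le8r+4$. The field $\Omega$ is the Galois closure of a field of degree at most $me_r^2\ell^3$ over $K$, so $[\Omega:K]\le D$. Thus the triple is a target of height $x_{r+1}$.

\emph{Stage $r+2$.}
We have constructed $J$ disjoint targets of height $x_{r+1}$, none of which is hit by any prime of $S$. This contradicts Proposition \ref{prop:scales} for $i=r+2$.
\end{proof}

Theorem \ref{thm:intro} follows by taking $\cK=K_S$ and applying Proposition \ref{prop:postnikov}.

\begin{corollary}\label{cor:cd}
Suppose that $S$ satisfies \textup{(A)} or \textup{(B)}. Let $G$ be $G_S$ or its maximal prosolvable quotient. Then $H^i(G,\Lambda)\cong H^i(X,\Lambda)$ for all finite $G$-modules $\Lambda$. Moreover, $\cd_\ell G=2$ if $\ell$ is odd or $K$ is totally imaginary.
\end{corollary}

\begin{proof}
In both cases $G=\Gal(\cK/K)$ with $\cK$ closed. By Theorem \ref{thm:main} and the Hochschild--Serre spectral sequence, the cohomology of each open subgroup $\Gal(\cK/L)$ agrees with that of $X_L$. By \eqref{eq:H3}, all these subgroups have vanishing $H^3$ with coefficients $\Z/\ell$. Passing to the limit, the same holds for a Sylow $\ell$-subgroup of $G$, so $\cd_\ell G\le2$. The reverse inequality holds because $G$ contains the absolute Galois group of a nonarchimedean local field of characteristic zero.
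\end{proof}

\begin{remark}
Condition (A) was used only through the divergence of $\sum\delta_n$ in Proposition \ref{prop:scales}. The results therefore hold under this weaker hypothesis too.
\end{remark}

\begin{example}
Let $p_n$ be the $n$-th prime number, and let $S$ consist of the $p_n$ with $n$ prime. Then $S(x)\sim x/(\log x)^2$. So $S$ has density zero and a convergent reciprocal sum, but it satisfies (B). Hence $\Spec\Z[S^{-1}]$ is a $K(\pi,1)$, and the same is true for every subset of $S$ of positive lower relative density. By Chen's theorem \cite{Chen}, condition (B) also holds for the primes $p$ such that $p+2$ has at most two prime factors.
\end{example}

\begin{example}\label{ex:invisible}
Write $\overline K$ as the union of finite Galois extensions $F_1\subseteq F_2\subseteq\cdots$ of $K$, and choose numbers $y_1<y_2<\cdots$ tending to infinity. Let $S$ consist of the primes $v$ such that, for some $n$, we have $y_n<\Nm v\le y_{n+1}$ and $v$ splits completely in $F_n$. By Chebotarev's theorem, $S$ satisfies both (A) and (B) if the $y_n$ grow fast enough.

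In any fixed finite extension of $K$, all but finitely many primes of $S$ split completely. In particular, $S$ has density zero in every finite extension of $K$. Nevertheless $\Spec\cO_{K,S}$ is a $K(\pi,1)$.
\end{example}

\end{document}
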